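# A short construction of totally odd clique subdivisions in all Schrijver graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonyi and Zsbán proved that, for fixed $t$, all sufficiently large $t$-chromatic Kneser and Schrijver graphs contain an odd $K_t$ minor, and for $t\ge5$ a totally odd subdivision of $K_t$. We give a shorter proof by writing the subdivision down. The proof uses no external result. It also applies to every Schrijver graph, with no condition on its size or chromatic number.

## 1. Introduction

Let $k\ge1$ and $n\ge 2k$, and put $t=n-2k+2$ throughout. The *Kneser graph* $\mathrm{KG}(n,k)$ has as vertices the $k$-subsets of an $n$-element set, two of them being adjacent when they are disjoint. Arrange the $n$ elements on a circle, and call a subset *stable* if it contains no two cyclically consecutive elements. The *Schrijver graph* $\mathrm{SG}(n,k)$ is the subgraph of $\mathrm{KG}(n,k)$ induced by the stable $k$-sets. Both graphs have chromatic number $t$, by theorems of Lovász [4] and Schrijver [5].

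A *totally odd subdivision* of $K_t$, also called an *odd topological $K_t$*, consists of $t$ *branch vertices* and a path with an odd number of edges between each two of them. The paths must be internally disjoint, and no inner vertex may be a branch vertex.

An *odd $K_t$ minor* consists of $t$ vertex-disjoint trees, each properly coloured with the same two colours, such that every two trees are joined by an edge whose ends have the same colour.

The odd Hadwiger conjecture of Gerards and Seymour asserted that every $t$-chromatic graph has an odd $K_t$ minor. It has been disproved in general [3], but it holds for the graphs considered here.

### Previous results

- **Simonyi and Zsbán** [6, Theorems 3 and 4, Corollary 5] proved that, for fixed $t$ and sufficiently large $n$, both $\mathrm{KG}(n,k)$ and $\mathrm{SG}(n,k)$ contain an odd $K_t$ minor, and for $t\ge5$ a totally odd subdivision of $K_t$.
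- **Steiner** [7, Theorem 4] proved that every Schrijver graph contains an odd $K_t$ minor. This removes the size condition for minors, but does not give subdivisions.
- **Echeverría, Jiménez, Mishra, Pastine, Quiroz and Yépez** [2, Theorem 1.3] proved that every Kneser graph contains a totally odd subdivision of $K_t$. This removes the size condition for subdivisions, but does not cover Schrijver graphs.

### What is new

We give a simpler proof of the theorem of Simonyi and Zsbán. It yields the following statement, which contains all three results above.

**Theorem.** *For all $k\ge1$ and $n\ge2k$, the graph $\mathrm{SG}(n,k)$, and hence also $\mathrm{KG}(n,k)$, contains a totally odd subdivision of $K_t$, where $t=n-2k+2$. In particular, it contains an odd $K_t$ minor.*

To our knowledge, the subdivision statement for all Schrijver graphs is new.

Section 2 treats $k\ge3$, that is, $n\ge t+4$. That section alone proves the theorem of Simonyi and Zsbán at full strength. Section 3 adds the cases $k\le2$, and Section 4 compares the proof with the earlier ones.

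## 2. Proof for $k\ge3$

Put $m=2k-3$, so that $n=m+(t+1)$. Name the points of the circle, in cyclic order,
$$1,\ 2,\ \dots,\ m,\ x_0,\ x_1,\ \dots,\ x_t .$$
We call them *numbers* and *letters*. Let
$$O=\{1,3,\dots,m\},\qquad E=\{2,4,\dots,m-1\},$$
so that $|O|=k-1$ and $|E|=k-2$. For $0\le s\le m$, let $E_s\subseteq\{1,\dots,m\}$ be the translate $E+s$ modulo $m$. Thus $E_0=E_m=E$. We need three observations.

**(a)** *$E_s$ and $E_{s+1}$ are disjoint.* This holds for $s=0$, and hence for all $s$ by translation. In particular, no $E_s$ contains two consecutive numbers.

**(b)** *$E_0,\dots,E_{m-1}$ are distinct.* Indeed, $s$ is the only residue $y$ modulo $m$ for which both $y$ and $y+1$ lie outside $E_s$.

**(c)** *Let $0<s<m$. If $s$ is odd then $1\notin E_s$, and if $s$ is even then $m\notin E_s$.* Otherwise $E$ would contain the odd number $m+1-s$ or the odd number $m-s$, respectively.

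### The construction

The $t$ branch vertices are
$$Z=O\cup\{x_1\}\qquad\text{and}\qquad T_i=E\cup\{x_{i-1},x_{i+1}\}\quad(1\le i\le t-1).$$

For $1\le i<j\le t-1$, join $T_i$ to $T_j$ by the path $T_i,V_1,\dots,V_{m-1},T_j$, where
$$
V_s=\begin{cases}
E_s\cup\{x_i,\ x_{j+1}\}&\text{if $s$ is odd},\\
E_s\cup\{x_{i-1},\ x_j\}&\text{if $s$ is even}.
\end{cases}\tag{1}
$$

The set $Z$ is disjoint from every $T_i$ with $i\ne2$, so join it to each of these by an edge. If $t\ge3$, join $Z$ to $T_2$ by the path
$$
Z,\quad E\cup\{x_0,x_3\},\quad O\cup\{x_2\},\quad T_2. \tag{2}
$$

The lengths of these paths are $m$, $1$ and $3$, all of which are odd.

### Verification

*All the sets are stable $k$-sets.* Each has $k$ elements, and none contains two consecutive numbers or two consecutive letters. It remains to exclude the pairs $\{m,x_0\}$ and $\{x_t,1\}$. By (c), $V_s$ avoids $1$ and $x_0$ when $s$ is odd, and avoids $m$ and $x_t$ when $s$ is even. Each remaining set either has number part $E$ and avoids $1$ and $m$, or has number part $O$ and avoids $x_0$ and $x_t$.

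*Successive sets on a path are disjoint.* For (2) this is immediate. On the path (1), the number parts are $E_0,E_1,\dots,E_m$, so (a) applies. Since $m-1$ is even, the letters have indices
$$\{i-1,i+1\},\ \ \{i,j+1\},\ \ \{i-1,j\},\ \ \dots,\ \ \{i,j+1\},\ \ \{i-1,j\},\ \ \{j-1,j+1\}.$$
Successive pairs in this list are disjoint because $i<j$.

*No vertex is used twice.* The branch vertices and the two inner vertices of (2) are distinct, and each has number part $E$ or $O$. By (b), no $V_s$ has such a number part. Finally, from a set $V_s$ we can read off $s$ by (b), and then $i$ and $j$ from its two letters. So this set occurs on only one path, and only once on that path.

We have therefore constructed a totally odd subdivision of $K_t$.

### The odd minor

Any totally odd subdivision of $K_t$ gives an odd $K_t$ minor, by the following standard argument. Orient each path and delete its last edge. This leaves $t$ disjoint trees, each containing one branch vertex. Colour each vertex by the parity of its distance from the branch vertex in its tree. Since the paths are odd, both ends of every deleted edge receive the colour "even". The deleted edges join all pairs of trees, as required. $\square$

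## 3. The cases $k\le2$

If $k=1$, then $\mathrm{SG}(n,1)=K_n=K_t$.

If $k=2$, then $n=t+2$. Name the points $-1,0,\dots,t$ in cyclic order, and take the branch vertices $T_i=\{i-1,i+1\}$ for $0\le i\le t-1$. For $i<j$, the vertices $T_i$ and $T_j$ are adjacent unless $j=i+2$. Join each exceptional pair by the path
$$T_i,\quad\{i,\ t\},\quad\{-1,\ i+2\},\quad T_{i+2}\qquad(0\le i\le t-3).$$
Successive sets are disjoint, and the inner vertices of all these paths are distinct. The two elements of an inner vertex differ by at least $3$ and at most $t=n-2$, so it is stable and is not a branch vertex. All paths have length $1$ or $3$. The odd minor follows as before, and the proof of the Theorem is complete. $\square$

## 4. Example and comparison

**Example.** Take $\mathrm{SG}(9,3)$, so that $t=5$. Write $4,\dots,9$ for $x_0,\dots,x_5$, and write sets as strings of digits. The branch vertices are $135$, $246$, $257$, $268$ and $279$. The vertex $135$ is adjacent to $246$, $268$ and $279$. The other seven paths are
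$$
\begin{array}{ll}
246,\ 357,\ 146,\ 257\qquad & 257,\ 368,\ 157,\ 268\\
246,\ 358,\ 147,\ 268 & 257,\ 369,\ 158,\ 279\\
246,\ 359,\ 148,\ 279 & 268,\ 379,\ 168,\ 279\\
135,\ 247,\ 136,\ 257. &
\end{array}
$$

**Comparison.** The proof of Simonyi and Zsbán [6] has four stages.

1. It defines "patterns" inside long arcs of the circle and counts them, according to the parity of $n$. For large $n$, each pair of branch vertices can then be given its own pattern.
2. It finds even paths between long arcs and converts them into paths of $\mathrm{KG}(n,k)$ with a prescribed pattern.
3. It transfers the construction to Schrijver graphs by reordering the circle when $n$ is odd. When $n$ is even, it deletes a point and reruns the argument with an extra branch vertex.
4. The count fails for $t\le4$, so for $t=4$ it invokes Catlin's theorem [1] that every $4$-chromatic graph has an odd $K_4$ minor.

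Here the explicit paths (1) and (2) replace the first two stages. The last two stages disappear, because the sets are stable from the outset and the construction is the same for every $t$ and both parities of $n$.

The proof in [2], for Kneser graphs only, has separate constructions for $n-2k\ge k$ and $n-2k<k$, each with subcases. For $t=4$ it relies on the theorem of Thomassen [8] and Zang [9] that every $4$-chromatic graph contains a totally odd subdivision of $K_4$. Steiner's proof [7] is explicit and self-contained, but it establishes only the minor statement.

**Credit for ideas.** Separating the paths by a label that can be read off from each inner vertex goes back to [6]. Steiner [7] runs along an odd cycle of stable sets in an initial segment of the circle, adding alternately one of two further points. Labels made of two further points, and one branch vertex of a different shape from the others, appear in [2].

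The new ingredient is the choice of the interlacing labels $\{x_i,x_{j+1}\}$ and $\{x_{i-1},x_j\}$, together with the branch labels $\{x_{i-1},x_{i+1}\}$. This choice keeps every set stable, lets every inner vertex identify its path, and attaches each path directly to its two branch vertices.
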